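\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\x}{{\bf x}}
\newcommand{\h}{{\bf h}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bl}{{\bf l}}
\newcommand{\m}{{\bf m}}
\newcommand{\vac}{{\bf 1}}
\newcommand{\I}{{\rm i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ho}{\,\widehat{\otimes}\,}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eop}{$\;\;\;\;\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf On the structure of unitary higher dimensional vertex algebras}
\end{center}
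\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is proved that every unitary $G_n$-vertex algebra embeds in a completed
tensor product of $n$ ordinary unitary vertex superalgebras and an algebra of
generalized free fields. If its weight spaces are finite dimensional, it is the
fixed point algebra of a compact group acting on a tensor product of subalgebras
of these factors. In particular, the unitary $G_n$-vertex operator algebras are
exactly the compact orbifolds of tensor products of $n$ unitary vertex operator
superalgebras. No cofiniteness, finite generation or tensor category structure
is assumed.
\end{abstract}

\section{Introduction}

Vertex algebras ([B1], [FLM]) give an algebraic form to chiral conformal field
theory. Borcherds [B2] proposed analogues in higher dimensions, and Li [Li]
developed the formal variable theory of one family of them, the $G_n$-vertex
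algebras. Here a vertex operator depends on $\x=(x_1,\dots,x_n)$, and locality
means that
\begin{equation}\label{eloc}
(x_1-x_1')^N\cdots(x_n-x_n')^N\,[Y(a,\x),Y(b,\x')]=0
\end{equation}
for large $N$. For $n=2$ the variables are light-cone coordinates, and one
obtains two dimensional field theories whose correlation functions are rational
(cf. [KO], [N]).

One would like such a notion to produce field theories that are not assembled
from one dimensional ones. It is shown in [Li] that every local set of vertex
operators generates a $G_n$-vertex algebra, but the noncommutative examples
found there are tensor products of $n$ ordinary vertex algebras and their
subalgebras. Further examples come from generalized free fields, whose
correlation functions are computed from a two-point function by Wick's rule.
The basic question is whether anything else exists.

In this paper we answer this question for unitary algebras, that is, for those
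with M\"obius symmetry in each variable and a positive definite invariant form.
We prove (Theorem \ref{tmain}) that every unitary $G_n$-vertex algebra $V$ has
an embedding
\begin{equation}\label{emain1}
V\subset A_1\ho\cdots\ho A_n\ho F.
\end{equation}
Here $A_i$ is an ordinary unitary vertex superalgebra in the variable $x_i$, $F$
is generated by generalized free fields, and the hats denote completion of each
weight space. If the weight spaces of $V$ are finite dimensional, we obtain
(Theorem \ref{tgroup})
\begin{equation}\label{emain2}
V\cong (V^1\otimes\cdots\otimes V^n\otimes F')^G,
\end{equation}
where $V^i\subset A_i$ and $F'\subset\widehat F$ have finite dimensional weight
spaces and $G$ is a compact group. The factor $F'$ is trivial if $V$ has a
conformal vector for each variable. The factors $V^i$ are trivial if no
nonconstant field of $V$ depends on one variable only. Thus, apart from the
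passage to invariants, all interaction in a unitary $G_n$-vertex algebra is one
dimensional.

We know of no earlier classification of $G_n$-vertex algebras. The closest
results are of two kinds. In [R] and [CKM], two dimensional theories are
described in terms of their chiral halves by means of braided tensor categories
of modules. In our setting no such category is given, and the chiral halves may
be trivial while $V$ is not. In [BNRT] and [NRT], bilocal fields are studied for
the vertex algebras with light-cone singularities of [N] and [BN], and scalar
fields of dimension two in four dimensions are shown to be built from free and
generalized free fields. We also use bilocal fields, but we make no restriction
on the weights.

The difficulty is that the factors in (\ref{emain1}) need not lie in $V$, so
they have to be constructed. A pole of a product of two fields in some of the
variables is a field that is bilocal in the others. Sending one of its two ends
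to infinity leaves a new local field, which we adjoin to $V$. This produces
constituents of smaller weight unless the original field depends on one variable
or is generalized free, and an induction on the weight finishes the proof. To
control the limit we combine reflection positivity with rotation through roots
of unity. The first makes certain pole orders convex and the second makes them
divisible, and together they force the orders to be additive.

Several ideas are borrowed. Removing a compensating charge to infinity goes back
to [HK], and the decoupling of distant constituents is familiar from the theory
of large spin ([AM], [KZ]). Repeated reflection is the method of the chessboard
estimate [FILS]. The form of (\ref{emain2}) is modeled on [DR], and our passage
through a commutative algebra of constants is in the spirit of [D].

The plan of the paper is as follows. Section 2 translates unitarity into
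properties of correlation functions. Section 3 contains the rotation argument
and a uniform bound for products. Section 4 constructs extensions from bilocal
fields, and Section 5 proves the structure theorems.

\section{Unitarity and correlation functions}

In this section we fix the class of algebras to be studied and describe it by
means of correlation functions. For $n=1$ this material is standard (see [GG],
[CKLW], [RTT]).

We fix $n\ge2$, write $\I=\sqrt{-1}$, and use multi-index notation. An index
$i\in\{1,\dots,n\}$ is called a {\em direction}, $e_i$ is the $i$th unit vector,
and $|\h|=h_1+\cdots+h_n$. Inequalities between vectors are meant entrywise.

By Theorem 3.7 of [Li], a $G_n$-vertex algebra may be defined as a space $V$
with a vector $\vac$, operators $D_1,\dots,D_n$ annihilating $\vac$, and a
linear map $a\mapsto Y(a,\x)=\sum_{\bk\in\Z^n}a_{\bk}\x^{-\bk-1}$ into
${\rm Hom}(V,V((\x)))$, subject to (\ref{eloc}) and
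$$Y(\vac,\x)=1,\quad Y(a,\x)\vac\in V[[\x]],\quad Y(a,\x)\vac|_{\x=0}=a,\quad
[D_i,Y(a,\x)]=\partial_{x_i}Y(a,\x).$$
We always use the super version, for which the results of [Li] hold with the
usual signs, and we mostly omit the prefix ``super''.

\begin{de}\label{dgraded}
{\em A $G_n$-vertex algebra $V$ is {\em graded} if
$V=\bigoplus_{\h\in(\frac12\N)^n}V_{\h}$, where $V_0=\C\vac$, the parity of
$V_{\h}$ is that of $2|\h|$, and $a_{\bk}b\in V_{\h+\h'-\bk-1}$ for
$a\in V_{\h}$, $b\in V_{\h'}$. The weight spaces $V_{\h}$ may be infinite
dimensional. For $a\in V_{\h}$ we also write
$Y(a,\x)=\sum a(\bk)\x^{-\bk-\h}$.}
\end{de}

\begin{de}\label{dunitary}
{\em A graded algebra $V$ is {\em unitary} if it has a positive definite inner
product with $(\vac,\vac)=1$ and $n$ commuting representations
$\{L_i(0),L_i(\pm1)\}$ of $sl_2$ with the following properties. First,
$L_i(-1)=D_i$, $L_i(0)=h_i$ on $V_{\h}$, and $L_i(m)^*=L_i(-m)$. Second, if
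$a\in V_{\h}$ is {\em quasi-primary}, i.e., annihilated by all $L_i(1)$, then
$$[L_i(m),a(\bk)]=((h_i-1)m-k_i)\,a(\bk+me_i),\qquad a(\bk)^*=a^*(-\bk)$$
for $m=0,\pm1$ and some quasi-primary $a^*\in V_{\h}$. An {\em extension} of $V$
is a unitary algebra containing $V$ as a subalgebra, with the same grading,
inner product and operators $L_i(m)$ on $V$.}
\end{de}

Let $V$ be graded. We call $K=a_1(\x_1)\cdots a_r(\x_r)$ a {\em word}. Its {\em
correlation function} $\la K\ra$ is the rational function that expands to the
$V_0$-component of $Y(a_1,\x_1)\cdots Y(a_r,\x_r)\vac$. It is supersymmetric,
translation invariant and homogeneous in each direction, and it has poles only
where two variables of the same direction coincide. By weak associativity, for
large $N$ the Taylor coefficients of
\begin{equation}\label{eope}
\prod_{j<l}(\x_j-\x_l)^N\,a_1(\x_1)\cdots a_r(\x_r)
\end{equation}
at $\x_1=\cdots=\x_r=\x$ are, in all correlation functions, fields $b(\x)$ with
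$b\in V$.

Let $f$ be a rational function and $S$ a set of its variables of one direction.
Substitute $p+tu_\xi$ for each $\xi\in S$. The {\em order of $f$ along $S$} is
the order of the pole at $t=0$ for generic values of $p$, $u$ and the other
variables. (It is negative for a zero, and $-\infty$ if $f=0$.) The coefficient
of the lowest power of $t$ is the {\em leading coefficient}. Since weights are
nonnegative, (\ref{eope}) gives, for $S$ in direction $i$,
\begin{equation}\label{ecluster}
\mbox{order of $\la K\ra$ along $S$}\ \le\
\mbox{sum of the $i$th weights of the fields in $S$}.
\end{equation}

\begin{de}\label{dpositive}
{\em Let $a\mapsto a^\dagger$ be an antilinear involution of $V$ preserving the
grading, and set $K^\dagger=a_r^\dagger(\bar\x_r)\cdots a_1^\dagger(\bar\x_1)$.
The correlation functions are {\em reflection positive} if
$\la K^\dagger K'\ra$ is a positive semidefinite kernel on the words whose
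variables are placed in the upper half-plane, at distinct points in each
direction. For $a\in V_{\h}$ define $q(a)$ by
$$\la a^\dagger(\x')a(\x)\ra=q(a)\,(\I(\x'-\x))^{-2\h}.$$
We call $V$ {\em positive} if its correlation functions are reflection positive
and $q(a)>0$ for $a\ne0$. A vector is {\em hermitian} if $a^\dagger=a$.}
\end{de}

Note that $q(a^\dagger)=q(a)$ and $q(D_ia)=2h_i(2h_i+1)q(a)$. In particular, in
a positive algebra a field with $h_i=0$ does not depend on $x_i$. Reflection
positivity gives
\begin{equation}\label{ecs}
|\la K^\dagger K'\ra|^2\le\la K^\dagger K\ra\,\la K'^\dagger K'\ra .
\end{equation}
We shall often apply (\ref{ecs}) with some variables at $p+tu_\xi$, where $p$ is
real and $t\downarrow0$. A nonzero rational function does not vanish on all such
configurations, so the result is an inequality between orders.

We call $a\in V_{\h}$ {\em covariant in direction $i$} if all its correlation
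functions are $O(x_i^{-2h_i})$ as $x_i\to\infty$. By (\ref{eope}), this means
that $\la a(\x)b(\x')\ra=0$ whenever the $i$th weight of $b$ is less than $h_i$.

\begin{lem}\label{lcov}
(a) Correlation functions of vectors that are covariant in direction $i$ are
covariant under $SL_2(\C)$ acting on the variables of that direction.

(b) If a positive algebra is generated by vectors covariant in the directions of
a set $J$, then it is spanned by derivatives, in those directions, of such
vectors.

(c) A graded algebra is unitary if and only if it is positive and is spanned by
derivatives of vectors covariant in all directions. These vectors are the
quasi-primary ones.
\end{lem}

\pf (a) Let $z_1,\dots,z_r$ be the variables of direction $i$ and $s_j$ the
corresponding weights. Multiplication by $\prod_{j<l}(z_j-z_l)^N$ gives a
polynomial of degree at most $d_j=(r-1)N-2s_j$ in $z_j$. It is translation
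invariant and homogeneous of degree $\frac12\sum d_j$. So it is a highest weight
vector of weight zero in $\bigotimes S^{d_j}\C^2$, and hence invariant.

(b) Let $a,b$ be covariant in the directions of $J$, with weights $h,h'$ in a
direction $i\in J$. Let $O_s$ be the coefficient of $(x_i'-x_i)^{s-h-h'}$ in
$a(\x')b(\x)$. By (a) it transforms as a field of weight $s$ with
$L_i(1)O_s=(h-h'+s-1)O_{s-1}$. We have $O_s=0$ for $s<0$. Also $O_0=0$ if
$h\ne h'$. Indeed, a coefficient $u$ of $O_0$ does not depend on $x_i$, so
$\la u^\dagger ab\ra=0$ by (a), and $q(u)=0$. Consequently there are real
constants $c_l$, depending only on $h,h',s$, for which
\begin{equation}\label{ecomp}
O_s+\sum_{l\ge1}c_l\,\partial_{x_i}^lO_{s-l}
\end{equation}
is covariant in direction $i$. We call it the {\em covariant component} of
weight $s$. Apply this in every direction of $J$ and invert the triangular
relations (\ref{ecomp}).

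(c) The commutation relations of Definition \ref{dunitary} say that correlation
functions of quasi-primary vectors are M\"obius covariant. The adjoint relation
says that they are reflection positive for $x_i\mapsto1/\bar x_i$, with words
placed in the unit disc. The Cayley transformation turns this into Definition
\ref{dpositive}, with $a^\dagger$ equal to $a^*$ times a phase depending on the
weight. Conversely, (a) allows us to apply the inverse transformation. Laurent
expansion at the center of the disc then gives the inner product and the
operators $L_i(m)$. \eop

On each weight space of a unitary algebra, $q$ and the inner product define
equivalent norms, since they are proportional on each summand of the
decomposition into derivatives of quasi-primary vectors.

To construct extensions we must temporarily allow constants. An {\em algebra
with constants} is an algebra $U$ as in Definition \ref{dgraded}, with an
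involution, in which $Z=U_0$ is a commutative $*$-algebra of constant fields. Its
correlation functions $\la K\ra_Z$, and the elements $q(a)$, take values in $Z$.
A {\em state} is a linear form $\tau$ on $Z$ with $\tau(\vac)=1$ such that
$\tau(\la K\ra_Z)$ is reflection positive.

\begin{lem}\label{lrec}
Let a set of symbols with weights and an involution be given, together with a
rational function $\la K\ra$ for each word, with $\la\emptyset\ra=1$. Suppose
that these functions are supersymmetric, translation invariant, homogeneous and
reflection positive. Suppose also that their poles are on the diagonals, with
orders bounded in terms of the two symbols involved. Then the symbols generate an
algebra with constants $U$, with a state $\tau$, such that
$\la K\ra=\tau(\la K\ra_Z)$ and $\tau(q(u))>0$ for homogeneous $u\ne0$.
\end{lem}

\pf Let $U$ be the span of the Taylor coefficients at $0$ of the expressions
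(\ref{eope}), modulo those whose correlation functions with all words vanish.
Laurent expansion defines mutually local, translation covariant vertex operators
on $U$ for the symbols. Proposition 4.20 of [Li] makes $U$ a $G_n$-vertex
algebra, which is graded by homogeneity. Put $\tau(u)=\la u\ra$. If
$\tau(q(u))=0$, then $u=0$ by (\ref{ecs}). The kernel $(\I(\bar x-x'))^{-2h}$ is
positive only for $h\ge0$, so all weights are nonnegative. Finally $D_iu=0$ when
$h_i=0$, by the formula for $q(D_iu)$. \eop

\begin{exa}\label{exa}
{\em (1) If $A_1,\dots,A_n$ are ordinary unitary vertex superalgebras, defined as
above with $n=1$, then $A_1\otimes\cdots\otimes A_n$ is a unitary $G_n$-vertex
algebra with $A_i$ in the variable $x_i$ (cf. [Li], Example 3.19).

(2) For each $\h$ with at least two nonzero entries choose a real inner product
space $H_{\h}$. Regard its elements as hermitian symbols of weight $\h$, and
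define correlation functions by Wick's rule, with the sign rule for odd symbols,
from
$$\la\psi(\x)\psi'(\x')\ra=(\psi,\psi')\,(\I(\x-\x'))^{-2\h}\qquad
(\psi,\psi'\in H_{\h}).$$
Different $H_{\h}$ have zero two-point functions. The result is a unitary algebra
on a Fock space, which we call a {\em generalized free algebra}.}
\end{exa}

\section{A rotation lemma and a uniform bound}

In this section we prove a lemma on reflections and deduce that the products of
a positive algebra are bounded by constants depending only on the weights.

\begin{lem}\label{lrot}
Let $r\ge1$ and $\zeta=e^{2\pi\I/r}$. Let $\Sigma$ be a dense set of tuples
$(\xi_j)_{j\in\Z/2r\Z}$, $\xi_j\in\C^s$, with the following property. Whenever a
real line through $0\in\C$ strictly separates the coordinates of
$\xi_{j+1},\dots,\xi_{j+r}$ from all the other coordinates, the tuple stays in
$\Sigma$ when $\xi_{j+1-l}$ is replaced by the mirror image of $\xi_{j+l}$ for
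$1\le l\le r$. Then $\Sigma$ contains a tuple with $\xi_{j+2}=\zeta\xi_j$ for
all $j$.
\end{lem}

\pf Start with a tuple in which the coordinates of $\xi_j$ lie in the sector
$(j-1)\pi/r<\arg<j\pi/r$. Suppose that $\xi_{j+1},\dots,\xi_{j+l}$ is a run in
which neighbors are mirror images in the wall between their sectors; for $l=1$
this is no condition. Reflection in the wall between the sectors $j$ and $j+1$
gives a run of length $2\min(l,r)$. Repeating, we reach a run of length $2r$.
The product of the reflections in two consecutive walls is multiplication by
$\zeta$. \eop

\begin{lem}\label{lpole}
Let $h\in\frac12\N$ and let $m\ge2h+2$ be a power of $2$. Let
$f(z_1,\dots,z_{2m})\ne0$ be a symmetric or antisymmetric rational function,
homogeneous of degree $-2mh$, with poles only on the diagonals. Suppose that its
order $d_j$ along $j$ variables is at most $jh$, and that
\begin{equation}\label{ecs1}
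|f(\bar\xi,\xi')|^2\le|f(\bar\xi,\xi)|\,|f(\bar\xi',\xi')|
\end{equation}
for $m$-tuples $\xi,\xi'$ in the upper half-plane. Then $d_2=2h$.
\end{lem}

\pf Put $d_0=0$. Letting $a$ entries of $\xi$ and $b$ entries of $\xi'$ approach
one real point gives $2d_{a+b}\le d_{2a}+d_{2b}$ for $0\le a,b\le m$. Hence
$r\mapsto d_{2r}$ is convex, and $d_2\ge2d_1=0$.

Let $P(u;p,y)$ be the leading coefficient along $2r$ variables, where $y$ stands
for the remaining ones. It is homogeneous of degree $-d_{2r}$ in $u$. Let
$\Sigma$ be the set of $u$ with distinct entries for which $P(u;p,y)$ is not
identically zero in $(p,y)$. Suppose that $u\in\Sigma$ has $r$ entries in each
half-plane. Choose a real $p$, and $y$ with $m-r$ entries in each half-plane, so
that $P(u;p,y)\ne0$. The leading term of (\ref{ecs1}) shows that the reflected
tuples are in $\Sigma$. As $\Sigma$ is rotation invariant, Lemma \ref{lrot}
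applies, and we get $u\in\Sigma$ such that $\zeta u$ is an even permutation of
$u$. Thus $r$ divides $d_{2r}$.

The integers $d_{2r}/r$, $1\le r\le m$, are nondecreasing and lie in $[0,2h]$, so
two consecutive ones are equal. By convexity $d_{2r}$ is linear up to that
point. In particular $d_4=2d_2$.

Let $g_s$ be the coefficient of $\prod_{l\le s}(z_{2l-1}-z_{2l})^{-d_2}$ in $f$.
Then $g_1\ne0$. If $g_s\ne0$ and $2s\le m$, we put the $s$ pairs in $\xi'$ and
find from (\ref{ecs1}) that $g_{2s}\ne0$. Hence $g_m\ne0$. The order of $g_m$
along two of its $m$ variables is at most $d_4-2d_2=0$. So $g_m$ is a nonzero
polynomial, and its degree $m(d_2-2h)$ is nonnegative. \eop

Let $U$ be an algebra with constants and $\tau$ a state. For homogeneous $a$ put
$$\|a\|^2=\sup\{\tau(\gamma^\dagger\gamma\,q(a))\;|\;\gamma\in Z,\
\tau(\gamma^\dagger\gamma)=1\}\in[0,\infty].$$
For a positive algebra this is $q(a)$. For $a\in Z$, $\|a\|$ is the norm of
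multiplication by $a$ with respect to the form $\tau(\gamma^\dagger\gamma')$.

\begin{prop}\label{pbound}
For homogeneous $a,b\in U$ of finite norm we have
$\|a_{\bk}b\|\le C\|a\|\,\|b\|$, where $C$ depends only on $\bk$ and the weights
of $a$ and $b$.
\end{prop}

\pf Each $\tau(\gamma^\dagger\gamma\,\cdot)$ with $\tau(\gamma^\dagger\gamma)=1$
is again a state, and the norms for it are no larger. So it suffices to bound
$\tau(q(a_{\bk}b))$ for hermitian $a,b$ of norm at most $1$.

Let $h=|\h|$ be the total weight of $a$. Let $f_{2r}(z_1,\dots,z_{2r})$ be the
$\tau$-valued $2r$-point function of $a$, restricted to $\x_j=(z_j,\dots,z_j)$.
By (\ref{eope}) its order along $j$ variables is at most $jh$. It therefore lies
in a finite dimensional space depending only on $r$ and $h$, on which we fix a
norm. Take $m$ as in Lemma \ref{lpole}. We claim that
$M=\max_{1\le r\le m}\|f_{2r}\|^{1/2r}$ is bounded in terms of $h$.

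The coefficient of $(z_1-z_2)^{-2h}$ in $f_{2m}$ is, up to a phase, the
$(2m-2)$-point function for the form $\tau(q(a)\,\cdot)$. This form is reflection
positive, and so is $\tau((\vac-q(a))\,\cdot)$. Indeed, since $q(a)$ acts as a
positive contraction, both $q(a)$ and $\vac-q(a)$ are norm limits of squares of
real polynomials in $q(a)$. By (\ref{ecs}), the coefficient is $O(M^{2m-2})$.

Suppose that $M\to\infty$ along a sequence of examples. After passing to a
subsequence, the functions $M^{-2r}f_{2r}$ have limits $\tilde f_{2r}$ for
$1\le r\le m$, not all zero. Using (\ref{ecs}) with $r+1$ points on one side and
$r-1$ on the other, we see that $\tilde f_{2r}\ne0$ implies
$\tilde f_{2r+2}\ne0$. Thus $\tilde f_{2m}$ satisfies the hypotheses of Lemma
\ref{lpole}, but has no pole of order $2h$. This contradiction proves the claim.

By (\ref{ecs}), the restricted four-point function $\la aabb\ra$ is also bounded
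in its finite dimensional space. Let $v$ be the sum of the vectors $a_{\bk'}b$
with $|\bk'|=|\bk|$. Taking Laurent coefficients, we obtain a bound for
$\la v^\dagger(\bar\x)v(\x)\ra$ at $\x=(\I,\dots,\I)$. The summands $v_j$ of $v$
have distinct weights. The positive semidefinite kernels
$(\la v_j^\dagger(\bar\x)v_l(\x')\ra)_{j,l}$ with these weights form a closed cone
in a finite dimensional space, and the bounded quantity is a linear form on this
cone. If it vanishes, then $\la v_j^\dagger(\x')v(\x)\ra=0$ for all $\x'$ by
(\ref{ecs}), and every entry vanishes because the entries of a row are distinct
monomials in $\x'-\x$. By compactness, the linear form dominates every entry.
\eop

\begin{coro}\label{cbound}
(a) Completing each weight space of a positive (respectively unitary) algebra $V$
gives a positive (respectively unitary) algebra $\widehat V$.

(b) Suppose that $U$ is generated by vectors of finite norm, and that
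$\tau(q(v))>0$. Then some $*$-character $\chi$ of $Z$ is a state with
$\chi(q(v))>0$. Hence $U$ has a positive quotient in which $v\ne0$.
\end{coro}

\pf (a) The products are continuous, and the orders of locality are bounded in
terms of the weights. So all the axioms pass to the completion.

(b) All homogeneous vectors have finite norm. Thus $Z$ acts by bounded operators
on its Hilbert space completion and generates a commutative $C^*$-algebra. The
elements $\la K^\dagger K\ra_Z$, for linear combinations $K$ of words placed in
the upper half-plane, act as positive operators. So every character of the
$C^*$-algebra gives a state, and one of them is nonzero on $q(v)$. Apply Lemma
\ref{lrec} to this state. \eop

We call $V$ {\em complete} if $V=\widehat V$, and write $\ho$ for the completed
tensor product.

\section{Multilocal fields and extensions}

In this section $V$ is a unitary algebra. We study fields with several variables
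in one direction and show how they give rise to extensions of $V$.

\begin{de}\label{dmulti}
{\em A {\em multilocal field} is an expression obtained from the fields $a(\x)$,
$a\in V$, by finitely many of the following operations: linear combination,
product in disjoint sets of variables, differentiation, multiplication by an
integral power of $\xi'-\xi$, and taking a Laurent coefficient in $\xi'-\xi$.
Here $\xi,\xi'$ are two variables of one direction, and the last operation
eliminates $\xi'$. Multilocal fields are identified when they have the same
correlation functions with all words.}
\end{de}

Laurent coefficients are contour integrals, so reflection positivity and
(\ref{ecs}) hold for multilocal fields. It follows from (\ref{ecluster}) that
each multilocal field $\Phi$ has a constant $N_\Phi$ such that, in any correlation
function of multilocal fields,
\begin{equation}\label{ecluster2}
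\mbox{order along $S$}\ \le\ \sum_{\xi\in S}N_{\Phi(\xi)}.
\end{equation}
Here $\Phi(\xi)$ is the field containing $\xi$. By (\ref{eope}), a homogeneous
multilocal field with just one variable in each direction is $b(\x)$ for some
$b\in V$. We call a multilocal field {\em covariant}, with a given weight at each
variable, if its correlation functions with quasi-primary vectors are M\"obius
covariant with these weights.

For a variable $w$ of $\Phi$, define the {\em local weight} $\eta(\Phi,w)$ to be
half the order of $\la\Phi^\dagger\Phi\ra$ along $\{w',w\}$. Here $w'$ is the
variable of $\Phi^\dagger$ corresponding to $w$.

\begin{lem}\label{llocal}
(a) For every multilocal field $K$, the order of $\la\Phi^\dagger\Phi K\ra$ along
$\{w',w\}$ is at most $2\eta(\Phi,w)$. Hence multiplication by other fields, and
operations on the variables other than $w$, do not increase the local weight.

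(b) If $\eta(\Phi,w)\le0$, then no correlation function of $\Phi$ has a pole
between $w$ and a variable of another field.
\end{lem}

\pf (a) Let $\delta(K)$ be the order in question. Its supremum $\delta$ over all
$K$ is finite by (\ref{ecluster2}). Applying (\ref{ecs}) to $\Phi$ and $\Phi K$
gives
$$2\delta(K)\le2\eta(\Phi,w)+\delta(K^\dagger K)\le2\eta(\Phi,w)+\delta.$$
Therefore $\delta\le2\eta(\Phi,w)$.

(b) We have $\eta(\partial_w^l\Phi,w)\le0$ for all $l$. If $u$ is a variable of
$K$, then by (\ref{ecs}) the order of $\la K\,\partial_w^l\Phi\ra$ along
$\{u,w\}$ is at most $\eta(K^\dagger,u)$ for all $l$. This is impossible if
$\la K\Phi\ra$ has a pole at $w=u$. \eop

From now on we single out the first direction and write $\x=(z,y)$, where
$y=(x_2,\dots,x_n)$. Everything applies equally to any other direction. Let
$W(\x,w)$ be a nonzero covariant multilocal field with one additional variable
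$w$ in the first direction. Let its weights be $\bk$ at $\x$ and $h$ at $w$, and
put $\eta=\eta(W,w)$ and $c=h-\eta$.

\begin{lem}\label{lB}
The iterated limit
\begin{equation}\label{eB}
B(\x',\x)=\lim_{w\to\infty}w^{4c}\lim_{w'\to w}(\I(w'-w))^{2\eta}\,
W^\dagger(\x',w')W(\x,w)
\end{equation}
exists in all correlation functions with multilocal fields, and is itself a
multilocal field. It is homogeneous of weight $2(\bk-ce_1)$ and covariant in the
directions $2,\dots,n$.
\end{lem}

\pf Let $d_{2r}$ be the order of the correlation function of $2r$ alternating
factors $W^\dagger(\x_j,w_j)$, $W(\x_j,w_j)$ along $\{w_1,\dots,w_{2r}\}$. Then
$d_0=0$ and $d_2=2\eta$. The sequence is convex, by (\ref{ecs}) with $r+1$
factors on one side and $r-1$ on the other. It grows at most linearly, by
(\ref{ecluster2}).

Let $P(\x_1,u_1,\dots,\x_{2r},u_{2r})$ be the leading coefficient at $p=0$; by
translation invariance it is nonzero. It is homogeneous of degree $-d_{2r}$ in
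the $u_j$. It is also homogeneous in all variables together, of degree
$-2r(|\bk|+h)$, which is a multiple of $r$. Let $\Sigma$ be the set of tuples
$\xi_j=(\x_j,-\bar u_j)$, off the diagonals and with $z_j\ne0$, at which
$P\ne0$. By the two homogeneities, $\Sigma$ is rotation invariant. The map
$u\mapsto-\bar u$ preserves the upper half-plane and commutes with conjugation.
So (\ref{ecs}) gives the hypothesis of Lemma \ref{lrot} for the real line, and
then for every line. Thus $P\ne0$ at a point with $\x_{j+2}=\zeta\x_j$ and
$u_{j+2}=\zeta^{-1}u_j$. Shifting $j$ by two leaves $P$ unchanged, and by
homogeneity it multiplies $P$ by $\zeta^{2d_{2r}}$. Hence
$d_{2r}/r\in\frac12\Z$. This nondecreasing bounded sequence is eventually
constant, and convexity gives $d_4=2d_2$.

By Lemma \ref{llocal}(a), the inner limit $B(\x',\x,w)$ in (\ref{eB}) exists. As
a leading coefficient it is covariant, with weight $2c$ at $w$. Its local weight
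at $w$ is at most $(d_4-2d_2)/2=0$. By Lemma \ref{llocal}(b), its only poles in
$w$ are at $z$ and $z'$, and by covariance it is $O(w^{-4c})$ at infinity. So the
outer limit exists, and equals the sum of the residues of
$(w-z)^{4c-1}B(\x',\x,w)$ at $w=z$ and $w=z'$. \eop

Fix a hermitian quasi-primary vector $\phi$ of weight $(h,\m)$, where $\m$
collects the weights in the directions $2,\dots,n$. Fix also $\m'\in\N^{n-1}$.
Consider multilocal fields $\Phi$ that have a single variable $y$ in these
directions and are covariant there. If $\Phi$ has weight $\m$ at $y$, let
$X(z)\Phi$ be the covariant component (\ref{ecomp}) of weight $\m'$ of
$\phi(z,y')\Phi$ at $y'=y$. If $\Phi$ has weight $\m'$, let $X'(z)\Phi$ be the
covariant component of weight $\m$. These operations do not merge $z$ with other
variables, and they are defined by the same formulas in every extension.

If $\Phi_1$ and $\Phi_2$ have weights $\m'$ and $\m$, then
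$\la\Phi_1(y')\phi(z,y'')\Phi_2(y)\ra$ is a function of the variables of the
first direction times
$$(y'-y'')^{-\m'}(y'-y)^{-\m'}(y''-y)^{\m'-2\m}.$$
Taking the leading coefficients at $y''=y$ and at $y''=y'$, we obtain
\begin{equation}\label{eadj}
\la\Phi_1\cdot X(z)\Phi_2\ra=\pm\la X'(z)\Phi_1\cdot\Phi_2\ra
\qquad\mbox{at } y'-y=(1,\dots,1).
\end{equation}

\begin{prop}\label{pext}
In the setting of Lemma \ref{lB}, suppose that $W$ has weight $\m$ at $y$ and
that $\eta(X(z')W,w)=\eta(W,w)$. Then $V$ has an extension containing a vector
$\Psi$ of weight $\bk-ce_1$, covariant in the directions $2,\dots,n$, with
$X(z')\Psi\ne0$.
\end{prop}

\pf {\em Step 1: the correlation functions.} Adjoin to $V$ two symbols $\Psi$,
$\Psi^\dagger$ of weight $\bl=\bk-ce_1$. Define correlation functions by Wick's
rule, as follows. Sum over all ways of pairing each $\Psi$ with a
$\Psi^\dagger$, bring the members of each pair together by the sign rule, replace
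$\Psi^\dagger(\x')\Psi(\x)$ by $B(\x',\x)$, and evaluate in $V$. The parity of
$\Psi$ differs from that of $W$ by $2\eta$. Hence the contraction of
$\Psi(\x')\Psi^\dagger(\x)$ is the limit (\ref{eB}) formed with $W^\dagger$ in
place of $W$.

We check reflection positivity. By Wick's theorem, every word placed in the upper
half-plane is a linear combination of expressions
$$:\!\Psi^{\epsilon_1}(\x_1)\cdots\Psi^{\epsilon_r}(\x_r)\!:K .$$
Here each $\Psi^{\epsilon_j}$ is $\Psi$ or $\Psi^\dagger$, there are no
contractions inside the colons, and $K$ is a multilocal field of $V$ placed in
the upper half-plane. Expressions with different numbers of $\Psi$, or of
$\Psi^\dagger$, are orthogonal. For equal numbers, consider first the kernel in
which the $j$th symbols on the two sides are contracted for each $j$. It is a
limit of positive multiples of the kernel of the fields
$$W^{\epsilon_1}(\x_1,p_1+\I t_1)\cdots W^{\epsilon_r}(\x_r,p_r+\I t_r)\,K.$$
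Indeed, by Lemma \ref{lB} we may take distinct real $p_j$, let $t_j\downarrow0$,
and then let $p_1,\dots,p_r\to\infty$ in succession. So this kernel is positive
semidefinite. The sum over all pairings is a positive multiple of its
supersymmetrization in the variables of the $\Psi$ and in those of the
$\Psi^\dagger$, and is positive semidefinite as well. Lemma \ref{lrec} now gives
an algebra with constants $U\supset V$ and a state $\tau$.

The two-point function of $X(z')\Psi$ is the limit (\ref{eB}) of the two-point
function of $X(z')W$. By hypothesis the inner limit is nonzero. It is covariant
with weight $2c$ at $w$, so the outer limit is nonzero too. Thus some Laurent
coefficient $v\in U$ of $X(z')\Psi$ is nonzero, and $\tau(q(v))>0$.

{\em Step 2: removing the constants.} Put $\kappa=q(\Psi)\in Z$. For generic
$p_j\in\R^n$ let $\x_j=p_j+\frac t2(\I,\dots,\I)$ and
$K=\Psi(\x_1)\cdots\Psi(\x_r)$. Then
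$$\tau(\kappa^r)=\lim_{t\downarrow0}t^{2r|\bl|}\la K^\dagger K\ra.$$
By the Cauchy--Schwarz inequality for the kernel with fixed pairing, each of the
$r!$ terms of $\la K^\dagger K\ra$ is bounded by
$\la\prod_jB(\bar\x_j,\x_j)\ra$. The Laurent coefficients of $B(\x',\x)$ lie in
$V$ and $V_0=\C\vac$, so $t^{2|\bl|}B(\bar\x_j,\x_j)$ tends to a scalar $\beta$.
Hence $0\le\tau(\kappa^r)\le r!\,\beta^r$.

These numbers are therefore the moments of a probability measure $\mu$ on $\R$
with an exponential moment, and polynomials are dense in $L^4(\mu)$. For large
$L$ choose real polynomials $\sigma_j$ converging in $L^4(\mu)$ to the indicator
function of $[-L,L]$, and set
$$\tau_L(\gamma)=\mu([-L,L])^{-1}\lim_j\tau(\sigma_j(\kappa)^2\gamma)
\qquad(\gamma\in Z).$$
The limit exists by the Cauchy--Schwarz inequality. It is a state with
$\tau_L(\kappa^{2r})\le L^{2r}$, and $\tau_L\to\tau$ pointwise as $L\to\infty$.
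Fix $L$ with $\tau_L(q(v))>0$. If $\tau_L(\gamma^\dagger\gamma)=1$, repeated use
of the Cauchy--Schwarz inequality gives
$$\tau_L(\gamma^\dagger\gamma\kappa)\le
\tau_L(\gamma^\dagger\gamma\kappa^{2^s})^{2^{-s}}\le
L\,\tau_L((\gamma^\dagger\gamma)^2)^{2^{-s-1}}\longrightarrow L .$$
So $\Psi$ and $\Psi^\dagger$ have finite norm for $\tau_L$, as do the vectors of
$V$. By Corollary \ref{cbound}, we obtain a complete positive algebra
$V'\supset V$ in which $v\ne0$.

{\em Step 3: unitarity.} Since $B$ is a multilocal field of $V$, the
quasi-primary vectors of $V$ are covariant in all directions in $U$. By Lemma
\ref{lB}, $\Psi$ and $\Psi^\dagger$ are covariant in the directions of
$J=\{2,\dots,n\}$. These properties say that certain products of weight zero
vanish, so they persist in $V'$. Let $Q_{\h}\subset V'_{\h}$ be the closed
subspace of vectors covariant in the directions of $J$. By Lemma \ref{lcov}(b),
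$V'$ is spanned by the derivatives of the $Q_{\h}$ in these directions. (The
decomposition is orthogonal for $q$ and each $D_i$ is a multiple of an isometry
on a weight space, so this survives completion.)

Let $a\in Q_{\h}$ be orthogonal to the closed subspace $D_1Q_{\h-e_1}$, and let
$b\in Q_{\h'}$ with $h_1'<h_1$. By covariance and parity, $\la ab\ra=0$ unless
$\h'=\h-le_1$ with $l$ a positive integer. In that case $\la a\,D_1^lb\ra=0$,
and again $\la ab\ra=0$, since it is a multiple of $(z-z')^{-h_1-h_1'}$. Thus $a$
is covariant in every direction. By induction on $h_1$ and Lemma \ref{lcov}(c),
$V'$ is unitary and is an extension of $V$. \eop

The hypothesis of Proposition \ref{pext} can always be achieved by iteration.
This gives the main result of the section.

\begin{prop}\label{pdescent}
Suppose that $W_0=X(z)\phi(w,y)$ has positive local weight at $w$. Then $V$ has
an extension containing a vector $\Psi$ of weight $(c,\m)$ with $c<h$, covariant
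in the directions $2,\dots,n$, such that $X(z)\Psi\ne0$.
\end{prop}

\pf We define operations $R_j(z)$, covariant of some weight $k_j$ at $z$, such
that $W_j=R_j(z)\phi(w,y)$ has positive local weight at $w$. Each is built from
compositions of $X$ and $X'$ by Laurent coefficients and derivatives in the first
direction. We write $R_j'$ for the operation obtained by reversing these
compositions and exchanging $X$ with $X'$. Start with $R_0=X$ and $k_0=h$.

Given $R_j$, omit the fixed power of $y'-y$. By (\ref{eadj}) and covariance,
$$\la W_j^\dagger W_j\ra=\pm\la\phi(w')\cdot R_j'(z')R_j(z)\phi(w)\ra
=\frac{g(\rho)}{(w'-w)^{2h}(z'-z)^{2k_j}},\qquad
\rho=\frac{(z'-z)(w'-w)}{(z'-w')(z-w)},$$
with $g$ a nonzero rational function. Let $2c_j$ be the order of vanishing of $g$
at $0$. Then $\eta(W_j,w)=h-c_j$, so $c_j<h$.

By (\ref{ecluster}), the Laurent coefficients of $R_j'(z')R_j(z)$ of negative
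weight vanish. So $c_j\ge0$, and formula (\ref{ecomp}) applies. Let $R_{j+1}(z)$
be the covariant component of weight $k_{j+1}=2c_j$. The coefficients of lower
weight do not contribute to the function displayed above. Hence
$\la\phi(w')W_{j+1}\ra$ is a nonzero multiple of
$$(w'-w)^{2c_j-2h}\,(z-w')^{-2c_j}(z-w)^{-2c_j}.$$
This has a pole at $w'=w$, so $\eta(W_{j+1},w)>0$ by Lemma \ref{llocal}(b), and
the construction continues.

By Lemma \ref{llocal}(a), the positive half-integers $h-c_j$ are nonincreasing.
Choose $j\ge1$ with $c_{j-1}=c_j=c_{j+1}$, and call the common value $c$. Then
$W_j$ has weight $(2c,\m)$ at $(z,y)$. The compositions in $R_j'$ have the form
$X'X\cdots X'X$. So $W_{j+1}$ is obtained from $X(z')W_j$ by operations not
involving $w$, and
$$h-c=\eta(W_{j+1},w)\le\eta(X(z')W_j,w)\le\eta(W_j,w)=h-c .$$
Apply Proposition \ref{pext} to $W_j$. \eop

\section{The structure theorems}

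In this section we describe the subalgebra generated by the two kinds of
elementary fields, and prove that every unitary algebra lies in such a
subalgebra of one of its extensions. We then introduce the compact group.

Let $T$ be a complete unitary algebra. The vectors with weights in
$\frac12\N e_i$ are called {\em chiral} in direction $i$. Their fields depend
only on $x_i$, and they form an ordinary unitary vertex superalgebra $A_i$. We
call a hermitian quasi-primary vector $\psi$ {\em free} if its weight has at
least two nonzero entries and $\psi_{\bk}\psi\in\C\vac$ whenever some
$k_i\ge0$. Let $F$ be the subalgebra generated by the free vectors. Let $P(T)$
be the closure of the subalgebra generated by $F$ and the $A_i$. It is stable
under $\dagger$ and the $L_i(m)$, and it is contained in $P(T')$ for every
complete extension $T'$.

We say that two vectors {\em commute} if their vertex operators supercommute. By
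Proposition 3.6 of [Li], $a$ and $b$ commute if and only if
$Y(a,\x)b\in T[[\x]]$.

\begin{lem}\label{lfree}
If $\psi$ is free of weight $\h$, then every mode $\psi_{\bk}$ with some
$k_i\ge0$ vanishes or lowers weights by at least $\h$. The algebra $F$ is
generalized free, and $P(T)\cong A_1\ho\cdots\ho A_n\ho F$.
\end{lem}

\pf The product $\psi(\x)\psi(\x')$ minus its two-point function has no poles at
$x_i=x_i'$. So the supercommutators of the modes of $\psi$ are scalars. Suppose
that neither $\bk\ge\h$ nor $\bk\le-\h$. Then $\psi(\pm\bk)\vac=0$, so
$\psi(\bk)$ supercommutes with its adjoint. In the odd case this forces
$\psi(\bk)=0$. In the even case $\psi(\bk)$ is normal, and for $\bk\ne0$ it or
its adjoint is locally nilpotent, so again $\psi(\bk)=0$. As $\h$ has two nonzero
entries, this applies to $\bk=-e_i$, and
$h_i\psi(0)=[L_i(1),\psi(-e_i)]=0$. The first assertion follows.

By consideration of weights, $\psi$ commutes with all chiral vectors. If two free
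vectors do not commute, then by skew-symmetry the weight of each is at least that
of the other, so the singular part of their product is scalar. Hence Wick's rule
holds in $F$. By skew-symmetry the $A_i$ commute with each other. The two-point
function of commuting homogeneous vectors has no poles, so it vanishes unless
both weights are zero. By (\ref{eope}), the correlation functions of
$A_1,\dots,A_n,F$ therefore factorize. So the natural homomorphism from their
tensor product to $T$ is isometric. \eop

\begin{thm}\label{tmain}
Every unitary $G_n$-vertex algebra has an extension of the form
$A_1\ho\cdots\ho A_n\ho F$, where $A_i$ is an ordinary unitary vertex
superalgebra in the variable $x_i$ and $F$ is a generalized free algebra.
\end{thm}

\pf In this proof all extensions are taken complete. The completed union of a
chain of extensions is an extension. By Lemma \ref{lfree} and transfinite
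induction on the vectors of $V$, it suffices to prove the following statement.

\medskip
\noindent$(*)$ {\em Every homogeneous vector of a unitary algebra lies in $P(T)$
for some extension $T$.}
\medskip

We use induction on the total weight, for all unitary algebras at once. It is
enough to treat a hermitian quasi-primary vector $\phi_0$. Let $\pi_T$ be the
orthogonal projection onto $P(T)$. Choose extensions
$T_1\subset T_2\subset\cdots$ such that $\|\pi_{T_{k+1}}\phi_0\|$ is within $1/k$
of the supremum of $\|\pi_{T'}\phi_0\|$ over all $T'\supset T_k$. Let $T$ be the
completed union and put $\phi=\phi_0-\pi_T\phi_0$. Then $\phi$ is hermitian,
quasi-primary, and orthogonal to $P(T')$ for every extension $T'$ of $T$. Call a
homogeneous vector {\em smaller} if its total weight is less than that of
$\phi$. By the induction hypothesis, in every extension of $T$,
\begin{equation}\label{eorth}
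\la\phi\,b_1\cdots b_r\ra=0\quad\mbox{if each $b_j$ is chiral, free or smaller.}
\end{equation}
We shall show that $\phi$ is chiral or free. Then $\phi=0$, which proves $(*)$.
We use the notation of Section 4, for any choice of the first direction.

{\em Step 1: in every extension, $\phi$ commutes with the chiral vectors.} Take
$\m'=0$. Suppose that $\eta(W_0,w)>0$. Proposition \ref{pdescent} gives a smaller
vector $\Psi$ with $X(z)\Psi\ne0$. A nonzero Laurent coefficient $a$ of
$X(z)\Psi$ is chiral, and $\la a^\dagger a\ra$ is a Laurent coefficient of
$\la a^\dagger\phi\Psi\ra$. This contradicts (\ref{eorth}). So
$\eta(W_0,w)\le0$. Now let $a$ be chiral in the first direction, in any extension.
By homogeneity and translation invariance in $y$,
$$\la a^\dagger(u')\phi(z,y')a(u)\phi(w,y)\ra
=\pm(y'-y)^{-2\m}\la a^\dagger(u')a(u)W_0\ra .$$
By Lemma \ref{llocal}(b) this has no pole at $u=w$. Hence the singular
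coefficients $b$ of $Y(a,u)\phi$ satisfy $q(b)=0$, and $a$ commutes with $\phi$.

{\em Step 2: in every extension, $\phi$ commutes with the smaller vectors.} Let
$\psi$ be free and let $b=\psi_{\bk}\phi$ with some $k_i\ge0$. By Lemma
\ref{lfree}, $b$ is zero or smaller. Then $\la b^\dagger\psi\phi\ra=0$ by
(\ref{eorth}), so $b=0$. Together with Step 1, this shows that $\phi$ commutes
with $P(T')$ for every extension $T'$. By the induction hypothesis it commutes
with every smaller vector.

{\em Step 3: the singular part of $Y(\phi,\x)\phi$ is scalar.} Let
$v=\phi_{\bk}\phi$ with $k_j\ge0$, and choose any direction other than $j$ as the
first. Let $\m'$ satisfy $m'_j<2m_j$. Then $X(z)\Psi$ involves only coefficients
of $Y(\phi,z,y)\Psi$ with a negative power of $x_j$, so it vanishes when $\Psi$
commutes with $\phi$. By Step 2 and Proposition \ref{pdescent},
$\eta(W_0,w)\le0$ for all such $\m'$.

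Every Laurent coefficient of $\phi(z,y')\phi(w,y)$ at $y'=y$ with a negative
power of $x_j'-x_j$ is a combination of $y$-derivatives of these fields $W_0$. By
Lemma \ref{llocal}(b), it has no poles between $w$ and variables of other
fields. By supersymmetry the same holds for $z$. Thus $\la v^\dagger v\ra$ has no
pole in the first direction, which means that $v=0$ or $v$ has weight zero in
that direction. This holds for every direction other than $j$, so $v$ is chiral.
By Step 1, $v$ commutes with all chiral vectors, in particular with $v^\dagger$.
Hence $\la v^\dagger v\ra$ has no poles at all, and $v\in\C\vac$.

If the weight of $\phi$ has two nonzero entries, Step 3 says that $\phi$ is free.
Otherwise $\phi$ is chiral. \eop

For the next theorem we use Tannaka--Krein duality in the following form (see
[W], [S]). Let $E_\alpha$ be finite dimensional Hilbert spaces with
conjugations. Suppose that a subspace is given in every finite tensor product of
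them. Suppose that the family of subspaces contains the scalars and the tensors
$\iota_{E_\alpha}=\sum e\otimes e$, summed over a real orthonormal basis of
$E_\alpha$. Suppose also that it is closed under tensor products, permutations,
conjugation and contraction of two equal factors. Then it consists exactly of the
invariants of the compact subgroup of $\prod O(E_\alpha)$ that fixes it.

\begin{thm}\label{tgroup}
Let $V$ be a unitary $G_n$-vertex algebra with finite dimensional weight spaces.
Then
$$V\cong(V^1\otimes\cdots\otimes V^n\otimes F')^G.$$
Here $V^i$ is an ordinary unitary vertex superalgebra in the variable $x_i$, and
$F'$ is a unitary subalgebra of a completed generalized free algebra. All the
factors have finite dimensional weight spaces, and $G$ is a compact group acting
on each of them by unitary automorphisms.
\end{thm}

\pf Embed $V$ in $T=A_1\ho\cdots\ho A_{n+1}$ by Theorem \ref{tmain}, where the
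factors are complete and $A_{n+1}=\widehat F$. A weight space $E$ of a factor is
a Hilbert space for $q$, with the conjugation $\dagger$, and we identify tensors
in $E\ho E$ with operators. Let $t$ be an absolutely convergent sum of pure
tensors in a product of such spaces. Then $t$ defines a field
$t(\xi_1,\dots,\xi_r)$ in which each leg has its own variables; the sum converges
by Proposition \ref{pbound}.

We say that a field {\em lies over $V$} if all its Laurent coefficients at the
total diagonal belong to $V$. Equivalently, its correlation function with every
vector of $V^\perp$ vanishes. This property is preserved by the operations of
Definition \ref{dmulti}. For $a,b\in E$, the most singular coefficient of
$a(\xi')b(\xi)$ is their pairing times a fixed nonzero scalar. So the contraction
of two legs is one of these operations. The {\em support} of a tensor in a given
leg is the closed span of its contractions with linear forms on the other legs.

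{\em Step 1: $V$ is graded by the weights of the separate factors.} Fix $i\le n$
and $v\in V_{\h}$. Write $v=\sum_{s\le r}v_s$, where $v_s$ has weight $s$ in
$A_i$ and $v_r\ne0$. In $v(\x)v^\dagger(\x')$ take the coefficient of
$\prod_{j\ne i}(x_j-x'_j)^{-2h_j}$. The other factors contain no nonconstant
vector that is chiral in direction $i$, so they contribute only their two-point
functions. We obtain
$$C(z,z')=\sum_{s,s'\le r}(z-z')^{s+s'-2h_i}\rho_{ss'}(z,z'),$$
where $z=x_i$ and the $\rho_{ss'}$ are trace class tensors in $A_i\ho A_i$. Up to
a nonzero scalar, $\rho=\rho_{rr}$ is the positive operator obtained by
contracting the other legs of $v_r\otimes v_r^\dagger$. Its range is dense in the
support of $v_r$ in $A_i$.

In $C(z,w)C(w',z')$, take the coefficient of $(w-w')^{-2r}$, and then the leading
term as $w\to\infty$. This shows that $\rho^2(z,z')$ lies over $V$. Multiply it
by $v(\x'')$, take the coefficient of $(z'-x''_i)^{-2r}$, and set $z=x_i''$. We
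get $(\rho^2\otimes1)v_r\in V$. By iteration $(\rho^{2l}\otimes1)v_r\in V$ for
all $l\ge1$, and so $v_r\in V$. Induction on $r$ proves the assertion. In
particular, $V$ is stable under the operators $L_j(m)$ of each separate factor.

{\em Step 2: the factors.} For a weight space $E$ of a factor, let ${\cal R}_E$
be the space of trace class tensors $\rho\in E\ho E$ for which $\rho(\xi,\xi')$
lies over $V$. By contraction it is a $*$-algebra of operators. For $a,b\in E$,
the function $\la a(u)b(u')\rho(\xi,\xi')\ra$ lies in a fixed finite dimensional
space, and the pairing of $\rho$ with $a\otimes b$ is one of its Laurent
coefficients. Hence $\rho$ is determined by finitely many Laurent coefficients of
$\rho(\xi,\xi')$, and these belong to a finite dimensional subspace of $V$. So
${\cal R}_E$ is finite dimensional. Its elements, being compact, have finite
rank.

Let $E^0\subset E$ be the span of the supports in $E$ of the vectors $v\in V$
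that are homogeneous in each factor. Suppose first that $E\subset A_i$ with
$i\le n$. For such $v$, the sum $C(z,z')$ has a single term. So ${\cal R}_E$
contains a positive operator whose range is the support of $v$. These operators
generate a subalgebra of ${\cal R}_E$, whose unit is the projection onto $E^0$.
Thus $E^0$ is finite dimensional and $\iota_{E^0}$ lies over $V$.

Contracting the $i$th leg of $v(\x)$ with $\iota_{E^0}(\xi_i,\xi_i')$ moves that
leg to $\xi_i$. Therefore $v(\xi_1,\dots,\xi_n,\x)$ lies over $V$. We can now
contract the first $n$ legs of $v\otimes v^\dagger$, and the preceding argument
applies to $E\subset A_{n+1}$ as well.

Let $V^i$ be the sum of the spaces $E^0\subset A_i$, for $1\le i\le n+1$. It is
stable under $\dagger$ and the $L_j(m)$, and $V\subset\bigotimes V^i$. Let
$v,v'\in V$ be homogeneous in each factor. Applying an arbitrary product
$(a,b)\mapsto a_{\bk}b$ in each factor to $v\otimes v'$ gives an element of $V$.
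The products are jointly injective on a tensor product of two weight spaces, by
the four-point argument used for ${\cal R}_E$. Fixing the product in one factor
and varying the others, we see that each $V^i$ is a subalgebra.

{\em Step 3: the group.} Consider the tensors in products of the spaces $E^0$
whose fields lie over $V$. This family satisfies the hypotheses of
Tannaka--Krein duality; each $E^0$ has a definite parity, so permutations only
introduce overall signs. Let $G$ be the resulting group. The family contains the
vacuum vectors. It also contains the tensors
$\sum e\otimes e'\otimes e_{\bk}e'$, which are Laurent coefficients of products
of two tensors $\iota$. So $G$ acts on each $V^i$ by automorphisms that preserve
the grading and $\dagger$, and hence the unitary structure. Finally, a tensor with
one leg in each factor lies over $V$ if and only if it belongs to $V$. This
proves the theorem, with $F'=V^{n+1}$. \eop

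By a {\em unitary $G_n$-vertex operator algebra} we mean a unitary algebra with
finite dimensional weight spaces and with vectors $\omega_i$ of weight $2e_i$,
$1\le i\le n$, such that $Y(\omega_i,\x)=\sum_mL_i(m)x_i^{-m-2}$ is a Virasoro
field extending the given representation of $sl_2$.

\begin{coro}\label{cfinal}
(a) The unitary $G_n$-vertex operator algebras are exactly the algebras
$(V^1\otimes\cdots\otimes V^n)^G$, where the $V^i$ are ordinary unitary vertex
operator superalgebras and $G$ is a compact group acting on each by unitary
automorphisms that fix the conformal vector.

(b) A unitary $G_n$-vertex algebra with finite dimensional weight spaces, whose
only chiral vectors are the multiples of $\vac$, is a subalgebra of a completed
generalized free algebra.
\end{coro}

\pf (a) The vector $\omega_i$ is chiral, so its modes act only on the factor
$V^i$. Let $v\in V$ be homogeneous in each factor. In the equation
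$\omega_i(-1)v=D_iv$, compare components for the grading by the weights of the
factors. We find that the operator $D_i$ of $F'$ annihilates $v$. As this holds
for all $i$, we have $F'=\C\vac$. It also follows that $\omega_i$ is a conformal
vector of $V^i$, fixed by $G$. The converse is clear.

(b) Suppose that $V^i$ has a nonzero weight space $E$ of positive weight, for
some $i\le n$. The coefficients of $\iota_E(\xi,\xi')$ are chiral vectors of $V$,
so this field is a scalar function. But for $0\ne a\in E$, the function
$\la a^\dagger(u)a(u')\iota_E(\xi,\xi')\ra$ has a pole at $u=\xi$. Hence
$V^i=\C\vac$ for all $i\le n$. \eop

\begin{rem}
{\em The generalized free factor cannot be omitted. By Step 1 of the proof of
Theorem \ref{tgroup}, a nontrivial unitary subalgebra of $A_1\ho\cdots\ho A_n$
contains nonconstant chiral vectors, whereas a generalized free algebra contains
none. The ordinary factors are arbitrary, so the theorems reduce the
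classification to that of ordinary unitary vertex superalgebras and of
subalgebras of generalized free algebras, together with their compact symmetry
groups. Positivity is used throughout, and we make no claim for nonunitary
algebras.}
\end{rem}

\end{document}
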